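\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{Ran}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\wot}{\mathbin{\bar\otimes}}
\newcommand{\sca}[1]{\langle#1\rangle}

\begin{document}

\title{A direct proof of hyperreflexivity for Schur idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

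\begin{abstract}
  We give a short direct proof that the range of every Schur idempotent is
  completely hyperreflexive, with a constant depending only on the norm of the
  idempotent. This contains the theorem of Eleftherakis, Levene and Todorov on
  the lattice of Schur idempotents with hyperreflexive range, and makes no use
  of the recent structure theorem for Schur idempotents. We also obtain short
  proofs of their results on spans, intersections and tensor products.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A space of operators is \emph{hyperreflexive} if the distance to it can be
estimated, up to a constant, by testing on one vector at a time. The model
example is Arveson's distance formula for nest algebras \cite{arv}. For
bimodules over a maximal abelian selfadjoint algebra (masa), such an estimate
can fail even when the bimodule is reflexive \cite{dp}, and it is natural to
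ask what happens for the ranges of Schur idempotents.

Eleftherakis, Levene and Todorov \cite{elt} studied the set $\fH$ of Schur
idempotents with hyperreflexive range. Their main theorem, as announced in
their abstract, is that $\fH$ is a Boolean lattice containing the contractive
idempotents. Their argument shows that $\fH$ is closed under meets and joins,
and contains the Boolean lattice $\fC$ generated by the contractions; it does
not treat the complement of a general element of $\fH$. They asked whether
$\fH$ is the whole lattice $\fI$ of Schur idempotents
\cite[Question~3.13]{elt}. Both points are settled by the recent theorem of
Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn} that $\fC=\fI$. The resulting
proof has two layers: the lattice theory of \cite{elt}, which uses Arveson's
predual criterion and a distance estimate for von Neumann algebras, and the
decomposition in \cite{bghjn}, obtained by an induction over almost
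integer-valued matrices.

The present note proves that $\fH=\fI$ without either layer. After fixing
notation in Section~\ref{s_prel}, we show in Section~\ref{s_ranges} that the
range of a Schur idempotent of norm $\gamma>0$ has hyperreflexivity constant at
most $(250\gamma^2)^{8\gamma^2}$. The point is that the idempotent need not be
decomposed: it is enough to find, for a given operator, \emph{one} rectangle on
which the idempotent is trivial and the operator keeps a fixed fraction of its
norm. We do this by iterating a single lemma, whose ingredients are
Gram--Schmidt orthogonalisation and the inequalities of Markov and Bessel. The
proof of the main theorem ends with Corollary~\ref{c_lattice}; it does not
yield the equality $\fC=\fI$.

The strategy of passing to submatrices of smaller factorisation norm comes from
Balla, Hambardzumyan and Tomon \cite{bht}, who found large constant submatrices
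in this way. Lowering the square of the norm in fixed steps, by keeping the
further of two separated sets of vectors, is the perceptron argument used in
\cite{gh,bghjn}. Sampling columns and discarding the rows that interact with
them is a familiar device, going back at least to Alon \cite{alon}. What we add
is the orthonormal system of Lemma~\ref{l_key} and the rescaling along it,
which keep the factorisation exact, together with the estimate that controls
the operator norm.

In Sections~\ref{s_spans} and~\ref{s_tensor}, we recover the preservation
theorems of \cite{elt} for spans, intersections and tensor products. We follow
the outline given there, but work with a single bimodule projection, which
removes the predual arguments and the appeals to the intersection formulae of
\cite{et,et2}.

\section{Preliminaries}\label{s_prel}

All Hilbert spaces are separable. For a subspace $\cl X\subseteq\B(H)$ and
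$T\in\B(H)$, put
\[
  d(T,\cl X)=\inf_{X\in\cl X}\|T-X\|,\qquad
  \alpha(T,\cl X)=\sup_{\|\xi\|=1}\,\inf_{X\in\cl X}\|T\xi-X\xi\|.
\]
Both quantities decrease as $\cl X$ grows. A norm closed subspace $\cl X$ is
\emph{hyperreflexive} if $d(\cdot,\cl X)\leq k\,\alpha(\cdot,\cl X)$ for some
$k$, and $k(\cl X)$ denotes the best constant. Such a space is weak* closed,
because $\alpha(\cdot,\cl X)$ vanishes on its weak* closure. It is
\emph{completely hyperreflexive} if the weak* closed tensor product
$\cl X\wot\B(K)$ is hyperreflexive for every $K$.

If $\cl X$ is a bimodule over a von Neumann algebra $\cl N$, then
\begin{equation}\label{eq_alpha}
  \alpha(T,\cl X)=\sup\{\|QTP\| : P,Q\in\cl N'\text{ projections},\
  Q\cl XP=\{0\}\}.
\end{equation}
Indeed, if $Q\cl XP=\{0\}$ then $\|QTP\xi\|\leq\|(T-X)P\xi\|$ for all
$X\in\cl X$. For the other inequality, given $\xi$, let $P$ and $1-Q$ project
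onto the closures of $\cl N\xi$ and $\cl X\xi$.

Fix a masa $\D\subseteq\B(H)$. A \emph{Schur idempotent} is an idempotent weak*
continuous $\D$-bimodule map $\Phi$ on $\B(H)$. These maps form a Boolean
lattice $\fI$, with meet $\Phi\Psi$, join $\Phi+\Psi-\Phi\Psi$ and complement
$\Phi^\perp=\id-\Phi$. By Haagerup's theorem (see \cite{smith}), there are
$A_k,B_k\in\D$ such that, in the weak* topology,
\begin{equation}\label{eq_haag}
  \Phi(T)=\sum_{k}B_kTA_k,\qquad
  \sum_k B_kB_k^*\leq1,\qquad \sum_kA_k^*A_k\leq\|\Phi\|^2.
\end{equation}
The same formula defines a map $\tilde\Phi=\Phi\otimes\id$ on $\B(H\otimes K)$.
It has the same norm as $\Phi$, its range is $(\ran\Phi)\wot\B(K)$, and it is a
bimodule map over $\D\wot\B(K)$. In particular, it is a Schur idempotent for
the tensor product of $\D$ with any masa on $K$.

The following reduction to matrices is a standard use of separability (compare
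\cite{kp} and the last section of \cite{bghjn}). For the diagonal masa on
$\ell^2$, it is just a restatement of \eqref{eq_haag}.

\begin{lemma}\label{l_matrix}
  Let $\Phi\in\fI$ and $\gamma=\|\Phi\|$. There are countably many mutually
  orthogonal projections $P_i\in\D$ with sum $1$, and vectors $u_i,v_i$ in a
  real Hilbert space with $\|u_i\|\leq1$ and $\|v_i\|\leq\gamma$, such that
  \[
    a_{ij}:=\sca{u_i,v_j}\in\{0,1\}\quad\text{and}\quad
    P_i\Phi(T)P_j=a_{ij}P_iTP_j,\qquad T\in\B(H).
  \]
\end{lemma}
\begin{proof}
  Realise $\D$ as $L^\infty(X,\mu)$ acting on $L^2(X,\mu)$, with $\mu$ a
  probability measure. By \eqref{eq_haag}, $\Phi$ multiplies the kernel of each
  Hilbert--Schmidt operator by $\varphi(x,y)=\sca{u(x),v(y)}$, where
  $u,v\colon X\to\ell^2$ are measurable, $\|u(x)\|\leq1$ and
  $\|v(y)\|\leq\gamma$. As $\Phi$ is idempotent, $\varphi\in\{0,1\}$ almost
  everywhere; so we may replace the inner product by its real part. Since
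  $\ell^2$ is separable, $X$ splits, up to a null set, into countably many sets
  $X_i$ of positive measure on which $u$ and $v$ oscillate by at most
  $1/(2\gamma+2)$. On $X_i\times X_j$ the function $\varphi$ oscillates by at
  most $1/2$, and so is almost everywhere equal to a constant
  $a_{ij}\in\{0,1\}$. Let $P_i$ be multiplication by the indicator of $X_i$,
  and let $u_i,v_i$ be the averages of $u,v$ over $X_i$. The last identity
  holds for Hilbert--Schmidt $T$, and extends by weak* continuity.
\end{proof}

\section{Hyperreflexivity of ranges}\label{s_ranges}

In this section, we prove the main theorem. Fix $\Phi\in\fI$ of norm $\gamma$,
and let $P_i$ and $a_{ij}$ be as in Lemma~\ref{l_matrix}. A \emph{rectangle} is
a product $R=I\times J$ of finite, possibly empty, sets of indices. We write
$P_I=\sum_{i\in I}P_i$ and $T_R=P_ITP_J$.

\begin{definition}
  A rectangle $I\times J$ has \emph{width at most $w$} if there are real
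  numbers $b_i$ and vectors $u_i,v_j$ in a real Hilbert space such that
  \begin{equation}\label{eq_width}
    a_{ij}=b_i+\sca{u_i,v_j},\qquad \|u_i\|\leq1,\qquad\|v_j\|^2\leq w
    \qquad(i\in I,\ j\in J).
  \end{equation}
  It is \emph{flat} if, for each $i\in I$, the row $j\mapsto a_{ij}$ is
  constant on $J$.
\end{definition}

Every rectangle has width at most $\gamma^2$, and a flat rectangle has width
$0$. If \eqref{eq_width} holds with $w<1/4$, then
$|a_{ij}-a_{ij'}|\leq2\sqrt w<1$, so the rectangle is flat.

\begin{lemma}\label{l_key}
  Let $R=I\times J$ have width at most $w$, where $w\geq1/4$, and let
  $T\in\B(H)$. There is a rectangle $R'\subseteq R$ of width at most $w-1/8$
  such that $\|T_R\|\leq250w\,\|T_{R'}\|$.
\end{lemma}
\begin{proof}
  Fix a representation \eqref{eq_width}, and let $M$ be the maximum of
  $\|T_{R'}\|$ over the rectangles $R'\subseteq R$ of width at most $w-1/8$.

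  \smallskip\noindent\emph{Step 1: sorting the columns.}
  We construct a partition $J=J_0\cup\dots\cup J_m$, orthonormal vectors
  $e_1,\dots,e_m$ and real numbers $c_t$ such that $I\times J_0$ is flat and
  \begin{equation}\label{eq_sort}
    \sca{v_j,e_t}=c_t,\qquad |c_t|\geq\tfrac12\qquad(j\in J_t,\ 1\leq t\leq m).
  \end{equation}
  Let $L$ be the set of columns left after $J_1,\dots,J_{t-1}$ have been
  removed. If $I\times L$ is flat, put $J_0=L$ and stop. Otherwise, take a row
  $i\in I$ that is not constant on $L$, and let $f$ be the projection of $u_i$
  onto the span of the differences $v_j-v_{j'}$ with $j,j'\in L$. For such
  $j,j'$ we have $\sca{f,v_j-v_{j'}}=a_{ij}-a_{ij'}$, so $0<\|f\|\leq1$. Put
  $e_t=f/\|f\|$. The function $j\mapsto\sca{v_j,e_t}$ takes exactly two values
  on $L$, at distance at least $1$ from each other. One of them, $c_t$, has
  modulus at least $1/2$; let $J_t\subseteq L$ be the set where it is taken.
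  The function is constant on $L\setminus J_t$, so $e_t$ is orthogonal to all
  differences used later, and hence to all later $e_s$.

  For $t\geq1$, replacing $v_j$ by $v_j-c_te_t$ and $b_i$ by
  $b_i+c_t\sca{u_i,e_t}$ shows that $I\times J_t$ has width at most $w-1/4$.
  Thus the operators $S_t=P_ITP_{J_t}$ satisfy $\|S_t\|\leq M$ for
  $0\leq t\leq m$.

  \smallskip\noindent\emph{Step 2: a random rectangle.}
  Put $p=1/(100w)\leq1/25$. Let $\delta_1,\dots,\delta_m$ be independent
  $\{0,1\}$-valued random variables of mean $p$, let $\Pi$ be the projection
  onto the span of $\{e_t:\delta_t=1\}$, and set
  \[
    I'=\{i\in I:\|\Pi u_i\|^2\leq2p\},\qquad J'=\bigcup_{\delta_t=1}J_t.
  \]
  The vectors $u_i'=u_i+\Pi u_i$ and $v_j'=v_j-\frac12\Pi v_j$ satisfy
  $\sca{u_i',v_j'}=\sca{u_i,v_j}$. For $i\in I'$ and $j\in J'$, using
  \eqref{eq_sort}, we have
  \[
    \|u_i'\|^2=\|u_i\|^2+3\|\Pi u_i\|^2\leq1+6p,\qquad
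    \|v_j'\|^2=\|v_j\|^2-\tfrac34\|\Pi v_j\|^2\leq w-\tfrac3{16}.
  \]
  Since $(1+6p)(w-\frac3{16})\leq w-\frac18$, a rescaling shows that
  $I'\times J'$ has width at most $w-1/8$. Hence $\|T_{I'\times J'}\|\leq M$
  for every outcome.

  \smallskip\noindent\emph{Step 3: averaging.}
  From now on, sums over $t$ run from $1$ to $m$. Put $S=\sum_tS_t$,
  $D=\bE(P_{I'})$ and $D_t=\bE((\delta_t-p)P_{I'})$. Then
  \begin{equation}\label{eq_mean}
    \bE(T_{I'\times J'})=\sum_t\bE(\delta_tP_{I'})S_t=pDS+\sum_tD_tS_t.
  \end{equation}
  For $i\in I$, let $\chi_i$ be the indicator of the event $i\in I'$, so that
  $P_{I'}=\sum_{i\in I}\chi_iP_i$. As $\bE\|\Pi u_i\|^2\leq p$, Markov's
  inequality gives $\bE\chi_i\geq1/2$. Thus $D\geq\frac12P_I$ and
  $\|S\|\leq2\|DS\|$. The variables $\delta_t-p$ are orthogonal and have
  variance at most $p$, so Bessel's inequality gives
  $\sum_t|\bE((\delta_t-p)\chi_i)|^2\leq p$. Thus $\sum_tD_tD_t^*\leq p$, and
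  for $\xi\in H$,
  \[
    \Big\|\sum_tD_tS_t\xi\Big\|^2\leq p\sum_t\|S_t\xi\|^2
    \leq pM^2\sum_t\|P_{J_t}\xi\|^2\leq pM^2\|\xi\|^2.
  \]
  Now \eqref{eq_mean} and Step 2 yield
  $\frac p2\|S\|\leq M+\sqrt p\,M\leq\frac65M$. Therefore
  \[
    \|T_R\|\leq\|S_0\|+\|S\|\leq(1+240w)M\leq250wM.\qedhere
  \]
\end{proof}

As in \cite{elt}, let $\lambda(\Phi)\in[0,\infty]$ be the best constant in the
inequality
\[
  \|\Phi^\perp(T)\|\leq\lambda(\Phi)\,\alpha(T,\ran\Phi),\qquad T\in\B(H).
\]
Clearly $\lambda(0)=1$, and $k(\ran\Phi)\leq\lambda(\Phi)$ because
$\Phi(T)\in\ran\Phi$.

\begin{theorem}\label{t_main}
  If $\Phi$ is a Schur idempotent of norm $\gamma>0$, then
  $\lambda(\Phi)\leq(250\gamma^2)^{8\gamma^2}$.
\end{theorem}
\begin{proof}
  Note that $\gamma\geq1$, and put $C=(250\gamma^2)^{8\gamma^2}$. Let
  $T\in\B(H)$ and $S=\Phi^\perp(T)$, and let $R$ be any rectangle. Apply
  Lemma~\ref{l_key} to $S$ repeatedly, with
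  $w=\gamma^2,\gamma^2-\frac18,\dots$, until $w<1/4$. After at most $8\gamma^2$
  steps we reach a flat rectangle $I\times J$ with
  $\|S_R\|\leq C\|S_{I\times J}\|$. Let $I_0$ consist of the rows $i\in I$ for
  which $a_{ij}=0$ for all $j\in J$; the other rows equal $1$ on $J$. Then
  \[
    S_{I\times J}=P_{I_0}TP_J\quad\text{and}\quad
    P_{I_0}(\ran\Phi)P_J=\{0\}.
  \]
  By \eqref{eq_alpha}, $\|S_R\|\leq C\,\alpha(T,\ran\Phi)$. Finally,
  $\|S\|=\sup_R\|S_R\|$.
\end{proof}

\begin{corollary}\label{c_lattice}
  The range of every Schur idempotent is completely hyperreflexive. In
  particular, $\fH=\fI$, so $\fH$ is a Boolean lattice containing every
  contractive Schur idempotent.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{t_main} to $\tilde\Phi$.
\end{proof}

\begin{remark}
  Let $(a_{ij})$ be finite and let $T$ be the all-ones matrix, so that
  $\|T_{I\times J}\|^2=|I||J|$. The same iteration gives a constant submatrix
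  of density at least $\frac12(250\gamma^2)^{-16\gamma^2}$. This recovers the
  main theorem of \cite{bht}, where the density is $2^{-O(\gamma^3)}$.
\end{remark}

For contractions, the constants of \cite{elt} can be recovered by the classical
averaging argument for commutants of abelian algebras (see \cite{dav}).

\begin{proposition}\label{p_contr}
  If $\Phi\in\fI$ is contractive, then $\lambda(\Phi)\leq2$ and
  $\lambda(\Phi^\perp)\leq1$.
\end{proposition}
\begin{proof}
  By \cite{kp}, $\Phi(T)=\sum_iQ_iTP_i$ for two sequences $(Q_i)$, $(P_i)$ of
  mutually orthogonal projections in $\D$. Adding the pairs $(1-\sum Q_i,0)$
  and $(0,1-\sum P_i)$, we may assume that both sequences sum to $1$. Select
  each index independently with probability $1/2$, and let $Q$ and $P$ be the
  sums of the selected $Q_i$ and $P_i$. Comparing blocks gives
  \[
    \Phi^\perp(T)=2\,\bE\big(QT(1-P)+(1-Q)TP\big).
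  \]
  The two corners have orthogonal domains and orthogonal ranges, and both
  vanish for $T\in\ran\Phi$. So \eqref{eq_alpha} gives $\lambda(\Phi)\leq2$.
  The second bound holds because $\|\Phi(T)\|=\sup_i\|Q_iTP_i\|$ and
  $Q_i(\ran\Phi^\perp)P_i=\{0\}$.
\end{proof}

\section{Hyperreflexivity of spans and intersections}\label{s_spans}

In this section, we treat spans and intersections together. We work on
$H\otimes K$, allowing $K=\mathbb C$, and identify $\D$ with $\D\otimes1$. For
a weak* closed subspace $\cl V\subseteq\B(H)$, we write
$\tilde{\cl V}=\cl V\wot\B(K)$. This is the space of operators whose matrix
entries, with respect to an orthonormal basis of $K$, lie in $\cl V$.

Following \cite{et}, call $\cl V$ \emph{approximately $\fI$-injective} if it is
the intersection of the decreasing ranges of a bounded sequence
$(\Phi_n)\subseteq\fI$. In this case $\lambda=\sup_n\lambda(\tilde\Phi_n)$ is
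finite, by Theorem~\ref{t_main}. Let $\Theta(T)$ be the weak* limit of
$\tilde\Phi_n(T)$ along a fixed free ultrafilter. Then:
\begin{itemize}
\item[(a)] $\Theta$ is a bounded projection onto $\tilde{\cl V}$, and a
  bimodule map over $\D\wot\B(K)$;
\item[(b)] $\Theta$ leaves every weak* closed $\D$-bimodule in $\B(H\otimes K)$
  invariant;
\item[(c)] $\Theta^\perp=\id-\Theta$ satisfies
  $\|\Theta^\perp(T)\|\leq\lambda\,\alpha(T,\tilde{\cl V})$ for all $T$.
\end{itemize}
Here (a) holds because the ranges of the $\tilde\Phi_n$ are weak* closed and
decrease to $\tilde{\cl V}$, and (b) follows from \eqref{eq_haag}. Property (c)
follows from the weak* lower semicontinuity of the norm, since
$\alpha(T,\ran\tilde\Phi_n)\leq\alpha(T,\tilde{\cl V})$.

\begin{theorem}\label{t_span}
  With this notation, let $\cl U\subseteq\B(H\otimes K)$ be a hyperreflexive
  $\D$-bimodule. Then the algebraic sum $\cl U+\tilde{\cl V}$ and the
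  intersection $\cl U\cap\tilde{\cl V}$ are hyperreflexive, and
  \[
    k(\cl U+\tilde{\cl V})\leq\lambda\,k(\cl U),\qquad
    k(\cl U\cap\tilde{\cl V})\leq\lambda+\|\Theta\|\,k(\cl U).
  \]
\end{theorem}
\begin{proof}
  By (a) and (b), the space $\cl W=\cl U+\tilde{\cl V}$ equals
  $\{T:\Theta^\perp(T)\in\cl U\}$, so it is norm closed. Let
  $F,G\in\D\wot\B(K)$ be projections with $F\cl UG=\{0\}$. If $P,Q\in\D$ are
  projections with $Q\tilde{\cl V}P=\{0\}$, then the projections $QF$ and $GP$
  satisfy $QF\cl WGP=\{0\}$. The algebras $\D$ and $\D\wot\B(K)$ are each
  other's commutants, so \eqref{eq_alpha} gives
  $\alpha(FTG,\tilde{\cl V})\leq\alpha(T,\cl W)$. By (a) and (c),
  \[
    \|F\Theta^\perp(T)G\|=\|\Theta^\perp(FTG)\|\leq\lambda\,\alpha(T,\cl W).
  \]
  Taking the supremum over $F$ and $G$, we obtain
  \[
    d(T,\cl W)\leq d(\Theta^\perp(T),\cl U)
    \leq k(\cl U)\,\alpha(\Theta^\perp(T),\cl U)
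    \leq\lambda\,k(\cl U)\,\alpha(T,\cl W).
  \]
  For the intersection, if $X\in\cl U$ then
  $\Theta(X)\in\cl U\cap\tilde{\cl V}$ and
  \[
    \|T-\Theta(X)\|\leq\lambda\,\alpha(T,\tilde{\cl V})+\|\Theta\|\,\|T-X\|.
  \]
  Take the infimum over $X$, and use the monotonicity of $\alpha$.
\end{proof}

For $K=\mathbb C$, this contains \cite[Theorems~4.5 and~5.2]{elt} with their
constants, since $\|\Theta\|\leq1+\lambda$ by (c).

\begin{remark}
  The part of the lattice theorem that is proved in \cite{elt} does not even
  need Lemma~\ref{l_key}. Since $\Phi^\perp(T)=\Phi^\perp(T-X)$ for
  $X\in\ran\Phi$, we have $\lambda(\Phi)\leq\|\Phi^\perp\|\,k(\ran\Phi)$. For
  $\Phi,\Psi\in\fH$, the preceding proof therefore applies with $K=\mathbb C$,
  $\Theta=\Phi$ and $\cl U=\ran\Psi$, and shows that the join and the meet lie
  in $\fH$. Proposition~\ref{p_contr} then gives $\fC\subseteq\fH$.
\end{remark}

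A weak* closed $\D$-bimodule $\cl M\subseteq\B(H)$ is \emph{ternary} if
$\cl M\cl M^*\cl M\subseteq\cl M$. We recall why such a space is approximately
$\fI$-injective. Let $\cl A$ be the von Neumann algebra on $H\oplus H$
generated by $\D\oplus\D$ and a copy of $\cl M$ in the upper right corner. By
the ternary condition, that corner of $\cl A$ is exactly $\cl M$. The commutant
$\cl A'\subseteq\D\oplus\D$ is abelian, and is generated by an increasing
sequence of finite dimensional unital $*$-subalgebras. If $Q_i\oplus P_i$ are
the minimal projections of the $n$th of these, then $\Phi_n(T)=\sum_iQ_iTP_i$
is a contractive Schur idempotent onto the corner of its commutant. By the
bicommutant theorem, these ranges decrease to $\cl M$. Here $\|\Theta\|\leq1$,
and $\lambda\leq2$ by Proposition~\ref{p_contr}, so we obtain the following.

\begin{corollary}
  If $\cl U,\cl M\subseteq\B(H)$ are masa-bimodules, with $\cl U$
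  hyperreflexive and $\cl M$ ternary, then $k(\cl U+\cl M)\leq2k(\cl U)$ and
  $k(\cl U\cap\cl M)\leq2+k(\cl U)$.
\end{corollary}

\section{Hyperreflexivity of tensor products}\label{s_tensor}

In this section, we prove a common extension of
\cite[Theorems~6.1 and~6.6]{elt}. We use Kraus's theorem \cite{kraus} that
semidiscrete von Neumann algebras, and so those of type~I, have the slice map
property $S_\sigma$. For such an algebra $\cl A\subseteq\B(H')$ and any weak*
closed subspace $\cl U\subseteq\B(K)$, it gives
$(\cl A\wot\B(K))\cap(\B(H')\wot\cl U)=\cl A\wot\cl U$. The algebra $\cl A$
attached above to a ternary masa-bimodule $\cl M$ has abelian commutant, and so
is of type~I. Passing to its upper right corner, we get
\begin{equation}\label{eq_kraus}
  \tilde{\cl M}\cap(\B(H)\wot\cl U)=\cl M\wot\cl U.
\end{equation}

\begin{theorem}\label{t_tensor}
  Let each of $\cl V_1,\dots,\cl V_n\subseteq\B(H)$ be either a ternary
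  masa-bimodule or the range of a Schur idempotent. Let
  $\cl U_1,\dots,\cl U_n\subseteq\B(K)$ be weak* closed subspaces such that the
  weak* closure $\cl U_E$ of $\sum_{i\in E}\cl U_i$ is completely
  hyperreflexive for every non-empty $E\subseteq\{1,\dots,n\}$. Then the weak*
  closure $\cl W$ of $\sum_{i=1}^n\cl V_i\otimes\cl U_i$ is completely
  hyperreflexive.
\end{theorem}
\begin{proof}
  The hypotheses persist when each $\cl U_i$ is replaced by
  $\cl U_i\wot\B(K')$, so it suffices to prove hyperreflexivity. Let $\Theta_i$
  be the projection onto $\tilde{\cl V}_i$ from Section~\ref{s_spans}. For
  $E\subseteq\{1,\dots,n\}$, let $\Lambda_E$ be the product of $n$ maps whose
  $i$th factor is $\Theta_i$ if $i\in E$ and $\Theta_i^\perp$ otherwise. Then
  $\sum_E\Lambda_E=\id$. With $\cl U_\emptyset=\{0\}$, put
  \[
    \cl Y_E=\B(H)\wot\cl U_E+\sum_{i\notin E}\tilde{\cl V}_i.
  \]
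  By repeated use of Theorem~\ref{t_span}, $\cl Y_E$ is hyperreflexive. In
  particular it is weak* closed, and so it contains $\cl W$.

  We claim that $\Lambda_E(\cl Y_E)\subseteq\cl W$. Write
  $\cl V_E=\bigcap_{i\in E}\cl V_i$ as $\cl M\cap\ran\Phi$, with $\cl M$
  ternary and $\Phi\in\fI$ (allowing $\cl M=\B(H)$ and $\Phi=\id$). By (b),
  each factor of $\Lambda_E$ preserves $\B(H)\wot\cl U_E$ and every
  $\tilde{\cl V}_i$. Hence $\Lambda_E$ annihilates $\tilde{\cl V}_i$ for
  $i\notin E$, and every $S\in\Lambda_E(\cl Y_E)$ lies in
  $\tilde{\cl V}_E\cap(\B(H)\wot\cl U_E)$. By \eqref{eq_kraus},
  $S\in\cl M\wot\cl U_E$. Since $\Phi(\cl M)\subseteq\cl V_E$ and $\tilde\Phi$
  is weak* continuous,
  $S=\tilde\Phi(S)\in\cl V_E\wot\cl U_E\subseteq\cl W$, as claimed.

  For any $Y_E\in\cl Y_E$ we have
  $T-\sum_E\Lambda_E(Y_E)=\sum_E\Lambda_E(T-Y_E)$. Consequently,
  \[
    d(T,\cl W)\leq\sum_E\|\Lambda_E\|\,d(T,\cl Y_E)
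    \leq\Big(\sum_E\|\Lambda_E\|\,k(\cl Y_E)\Big)\,\alpha(T,\cl W).\qedhere
  \]
\end{proof}

\end{document}
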